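\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\io}{\iota}
\newcommand{\vfi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\ga}{\Gamma}
\newcommand{\cst}{C$^*$}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mor}{\operatorname{Mor}}
\newenvironment{demo}{\medskip\noindent{\bf Proof :}\ \ }{\ \hfill\rule{2mm}{2mm}\bigskip\par}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{notation}[definition]{Notation}
\newtheorem{result}[definition]{Result}
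\newtheorem{terminology}[definition]{Terminology}

\begin{document}

\begin{center}
\LARGE\bf Asymptotically abelian actions of discrete quantum groups
\end{center}

\begin{center}
\bf Claude. Autonomous unpublished manuscript
\end{center}

\subsection*{Abstract}
We prove that an infinite discrete quantum group is an ordinary group as soon as it has a
faithful asymptotically abelian action on a unital \cst-algebra which is simple, or which is
represented by an invariant factor state (an extremal KMS-state, for instance). No
amenability or unimodularity is assumed. For a mixing action of a genuine quantum group on a
factor, we show that commutators stay large on a syndetic set. We also prove that a genuine
infinite discrete quantum group has no Bernoulli shift with commuting independent
coordinates, whatever the base algebra is.

\section*{Introduction}

The KMS-condition links two subjects. In quantum group theory it is the modular property of
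the Haar weight. This was the motivation of Kustermans in \cite{Kus}, and it became part of
the theory of locally compact quantum groups in \cite{KV}. In statistical mechanics it
describes equilibrium. There it is used together with a group of translations which acts in an
asymptotically abelian way, meaning that an observable which is moved far away nearly commutes
with any fixed one. This notion goes back to Doplicher, Kastler \& Robinson \cite{DKR} and to
Ruelle \cite{Ru}, and the decomposition of invariant states into pure phases rests on it (see
\cite{BR}).

\medskip

A good part of ergodic theory has by now been carried over to quantum groups:
\begin{itemize}
\item Duvenhage proves a mean ergodic theorem in \cite{Du}.
\item Weak mixing is studied by Viselter in \cite{Vi} and by Brannan \& Kerr in \cite{BK}.
\item In \cite{Va}, Vaes constructs actions on free Araki-Woods factors and, for suitable
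quantum groups, actions of infinite tensor product type.
\end{itemize}
The basic classical example has no counterpart among these. It is the shift on a lattice of
commuting, independent systems. So one would like to know whether a quantum group can serve as
the group of translations of an infinite system. We settle this for discrete quantum groups
(theorem \ref{main}):

\begin{list}{}{\setlength{\leftmargin}{.4cm}}
\item The following are equivalent for an infinite discrete quantum group $\ga$.
\begin{enumerate}
\item $\ga$ is a group.
\item $\ga$ has a faithful action on a simple unital \cst-algebra which is asymptotically
abelian in norm.
\item $\ga$ has an action with an invariant factor state which is faithful and strongly
asymptotically abelian in the GNS-representation.
\end{enumerate}
\end{list}

The closest earlier result is due to Fannes, Nachtergaele \& Werner \cite{FNW}. They show that
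a compact quantum group which acts almost locally on a spin chain, and commutes with the shift,
acts through a classical group. There the translations form the group $\Z$ from the outset and
the quantum group is an additional symmetry. We take from them the idea that commutation of
distant observables restricts the coefficients of an action. In our situation there is no
classical shift, and the distant translations need not commute with the rest of the quantum
group. We replace this commutation by a rigidity argument, in which the modular group of the
Haar weight deals with the non-unimodular case.

\medskip

We do not treat general locally compact quantum groups. The theorem as stated is false for them
(remark \ref{lc}), and we have not been able to prove the natural replacement, which is
formulated in that remark.

\bigskip

Section 1 contains the facts about discrete quantum groups and their actions that we use,
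together with a criterion for being a group in terms of the Haar weight. Asymptotically abelian
actions are defined in section 2. In section 3 we show that the quantum group acts classically
on observables which have been moved to infinity. Section 4 turns this into rigidity and
contains the main theorems. Bernoulli shifts are the subject of section 5, and section 6 shows
by examples that the hypotheses are needed.

\bigskip

We use the following conventions. The identity map is written $\io$. Inner products are linear
in the first variable, $\om_{\eta,\eta'} = \langle\,\cdot\,\eta,\eta'\rangle$ and
$\om_\eta = \om_{\eta,\eta}$. We put $[a,b]=ab-ba$ and $|a|^2=a^*a$. If $H$ is a finite
dimensional Hilbert space and $A$ a \cst-algebra, then $H\ot A$ carries its Hilbert module norm.

\section{Discrete quantum groups and their actions}

We fix a discrete quantum group $\ga$. By a \emph{representation} we mean a non-zero finite
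dimensional unitary representation $u$ of the dual compact quantum group, on a Hilbert space
$H_u$. Let $I$ be a complete set of irreducible representations, containing the trivial one
$\mathbf 1$. Then
$$\ell^\infty(\ga)=\prod_{s\in I}B(H_s)$$
(bounded families). Every representation $u$ gives a normal unital $^*$-homomorphism
$a\mapsto a_u$ from $\ell^\infty(\ga)$ into $B(H_u)$. The counit is $\vep(a)=a_{\mathbf 1}$.
We call $\ga$ infinite if $I$ is infinite, and $s\to\infty$ means that $s$ leaves the finite
subsets of $I$. The quantum group $\ga$ is a group exactly when every $H_s$ is one-dimensional.

\medskip

The following facts are standard, see chapters 1 and 2 of \cite{NT}.

\begin{result}\label{facts}
There are invertible positive operators $\rho_u\in B(H_u)$ with the following properties, where
$d_u=\Tr(\rho_u)$ and $\psi_u=d_u^{-1}\Tr(\rho_u\,\cdot\,)$.
\begin{enumerate}
\item $T\rho_u=\rho_vT$ for $T\in\Mor(u,v)$, \ $\rho_{u\ot v}=\rho_u\ot\rho_v$, \ and
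$\Tr(\rho_u)=\Tr(\rho_u^{-1})$.
\item Each $u$ has a conjugate $\bar u$, with $\bar{\bar u}\cong u$, and there is an invariant
unit vector $t_u\in H_u\ot H_{\bar u}$ such that $\langle(a\ot1)t_u,t_u\rangle=\psi_u(a)$ for
$a\in B(H_u)$. The map $a\mapsto(a\ot 1)t_u$ is a bijection from $B(H_u)$ onto
$H_u\ot H_{\bar u}$, and it maps $\End(u)$ onto the space of invariant vectors.
\item If $\rho_s=1$ for all $s\in I$, then $(\Tr\ot\io)(\End(u\ot v))\subseteq\End(v)$ for all
$u,v$.
\item For a finite set $F\subseteq I$ and representations $v,v'$, there are only finitely many
$s\in I$ such that $v'\ot s\ot v$ contains an element of $F$.
\end{enumerate}
\end{result}

The states $\psi_s$ are the normalized restrictions of one of the two Haar weights of $\ga$ to
the blocks $B(H_s)$. This weight is a KMS-weight, and its modular group is implemented by the
operators $\rho_s^{it}$.

\begin{lemma}\label{orth}
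Suppose that $\ga$ is not a group. Then there are $v\in I$ and $b\in B(H_v)$ with
$\psi_v(b^*b)=1$ such that
$$\psi_{u\ot v}\bigl(S^*(1\ot b)\bigr)=0$$
for every representation $u$ and every $S\in\End(u\ot v)$.
\end{lemma}
\begin{demo}
It suffices to find a non-zero $b$ with the second property.

Assume first that $\rho_v\neq1$ for some $v\in I$. Since $\Tr(\rho_v)=\Tr(\rho_v^{-1})$, the
operator $\rho_v$ is not a scalar. So there are $b\ne0$ and $\mu\neq1$ with
$\rho_vb\rho_v^{-1}=\mu b$. Conjugation by $\rho_{u\ot v}$ preserves $\psi_{u\ot v}$, fixes
$S^*$ and multiplies $1\ot b$ by $\mu$. Hence $\psi_{u\ot v}(S^*(1\ot b))=0$.

Otherwise all $\psi_u$ are traces. Take $v\in I$ with $\dim H_v\ge2$ and a non-zero
$b\in B(H_v)$ of trace zero. By result \ref{facts}.3, $(\Tr\ot\io)(S^*)$ is a scalar, and the
claim follows.
\end{demo}

We write the usual definition of an action block by block.

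\begin{definition}
An action of $\ga$ on a unital \cst-algebra $A$ is a family of unital $^*$-homomorphisms
$\al_u:A\to B(H_u)\ot A$ such that
\begin{enumerate}
\item $\al_{\mathbf 1}=\io$ and $\al_{u\ot v}=(\io\ot\al_v)\al_u$,
\item $(T\ot1)\al_u(x)=\al_v(x)(T\ot1)$ for $T\in\Mor(u,v)$ and $x\in A$.
\end{enumerate}
A state $\vfi$ on $A$ is invariant if $(\io\ot\vfi)\al_u(x)=\vfi(x)1$ for all $u$ and $x$.

The elements $\bigl((\io\ot\om)\al_s(x)\bigr)_{s\in I}$ of $\ell^\infty(\ga)$, where $x\in A$ and
$\om\in A^*$, are called the coefficients of $\al$. The action is faithful if its coefficients
generate $\ell^\infty(\ga)$ as a von Neumann algebra.
\end{definition}

The second condition shows that an invariant vector $t\in H_u$ satisfies
\begin{equation}\label{inv}
\al_u(x)(t\ot1)=t\ot x \qquad (x\in A).
\end{equation}

\begin{remark}\label{faith}\rm
Let $\al$ be faithful and $F\subseteq I$ finite. The set of coefficients is selfadjoint and
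contains 1. So the algebra it generates is mapped \emph{onto} $\bigoplus_{s\in F}B(H_s)$ by
restriction.

This stays true if $x$ is confined to a dense subspace of $A$. It also stays true if $\om$ is
confined to a set of functionals which separates the points of $A$. Indeed, for fixed $x$ the
restricted coefficient depends only on the values of $\om$ on a finite dimensional subspace.
\end{remark}

\begin{lemma}\label{span}
For every representation $v$, the space $H_v\ot A$ is spanned by the elements
$\al_v(x)(\xi\ot1)$ with $x\in A$, $\xi\in H_v$.
\end{lemma}
\begin{demo}
Let $(f_k)$ be an orthonormal basis of $H_{\bar v}$, with matrix units $e_{kl}$. By result
\ref{facts}.2, applied to $\bar v$, there is an invariant vector $\sum_k f_k\ot\xi_k$ in
$H_{\bar v}\ot H_v$ for which $(\xi_k)$ is a basis of $H_v$. For $x\in A$ write
$\al_{\bar v}(x)=\sum e_{kl}\ot x_{kl}$. Equation (\ref{inv}) then reads
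$\sum_l\al_v(x_{kl})(\xi_l\ot1)=\xi_k\ot x$.
\end{demo}

\section{The definition of asymptotically abelian actions}

From now on $\al$ is an action of $\ga$ on a unital \cst-algebra $A$. We treat two situations
side by side.

\begin{terminology}\rm
In the \emph{norm case}, no further data are given. In the \emph{state case}, we are given an
invariant state $\vfi$ whose GNS-representation is faithful. We then regard $A$ as a subalgebra
of $B(K)$, where $K$ is the GNS-space with cyclic vector $\Omega$, and we put $N=A''$.
\end{terminology}

The state case covers a von Neumann algebra with an invariant faithful normal state. It also
covers any weakly dense unital \cst-subalgebra to which the action restricts. We do not ask that
$\Omega$ be separating for $N$, so ground states are allowed as well.

\begin{definition}\label{aa}
We call $\al$ asymptotically abelian if the following holds for all $x,y\in A$ as
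$s\to\infty$.
\begin{itemize}
\item Norm case: \ $\|\,[\al_s(y),1\ot x]\,\|\to0$.
\item State case: \ $\bigl\|(\io\ot\om_\eta)\bigl(|[\al_s(y),1\ot x]|^2\bigr)\bigr\|\to0$ for
every $\eta\in K$.
\end{itemize}
In the state case, we call $\al$ mixing if
$\|(\io\ot\vfi)((1\ot x)\al_s(y))-\vfi(x)\vfi(y)1\|\to0$ for all $x,y\in A$.
\end{definition}

For a group these are the usual notions of norm asymptotic abelianness, strong asymptotic
abelianness and mixing. If $s$ is replaced by a reducible representation, each of the three
norms becomes the maximum of its values on the irreducible components.

Most of our argument needs much less than definition \ref{aa}. It is enough that commutators
become small along a single net and, in the state case, only in the mean with respect to the
Haar weight.

\begin{definition}
Let $(u_i)$ be a net of representations. A bounded net of elements $X_i\in B(H_{u_i})\ot A$ is
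called negligible if
\begin{itemize}
\item Norm case: \ $\|X_i\|\to0$.
\item State case: \ $(\psi_{u_i}\ot\om_\eta)(X_i^*X_i)\to0$ for every $\eta\in K$.
\end{itemize}
In the state case we use the same definition for $X_i\in B(H_{u_i})\ot N$.
\end{definition}

\begin{lemma}\label{negl}
Let $(u_i)$ be a net of representations and $v$ a fixed representation.
\begin{enumerate}
\item The negligible nets form a left ideal in the algebra of bounded nets.
\item If $X_i\in B(H_{u_i\ot v})\ot A$ is negligible and $Z\in B(H_v)\ot A$, then
$X_i(1\ot Z)$ is negligible. In the state case, $A$ may be replaced by $N$ here.
\item If $X_i\in B(H_{u_i})\ot A$ is negligible, then so is
$(\io\ot\al_v)(X_i)\in B(H_{u_i\ot v})\ot A$.
\end{enumerate}
\end{lemma}
\begin{demo}
Only the last two statements in the state case need a proof. For a bounded net
$X_i\in B(H_{u_i\ot v})\ot N$, the vectors $\theta\in H_v\ot K$ with
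$(\psi_{u_i}\ot\om_\theta)(X_i^*X_i)\to0$ form a closed subspace. We have
$\psi_{u_i\ot v}=\psi_{u_i}\ot\psi_v$, and $\psi_v$ is faithful. So the net is negligible if and
only if this subspace is all of $H_v\ot K$. Replacing $\theta$ by $Z\theta$ gives the second
statement.

For the third one, take $\theta=\al_v(x)(\xi\ot\Omega)$. The invariance of $\vfi$ gives
$$(\psi_{u_i}\ot\om_\theta)\bigl((\io\ot\al_v)(X_i^*X_i)\bigr)
=\|\xi\|^2\,(\psi_{u_i}\ot\om_{x\Omega})(X_i^*X_i)\to0 .$$
These vectors $\theta$ span a dense subspace by lemma \ref{span}.
\end{demo}

\begin{definition}
Let $(u_i)$ be a net of representations.
\begin{itemize}
\item It is an abelian direction if $[\al_{u_i\ot v}(y),1\ot1\ot x]$ is negligible for every
representation $v$ and all $x,y\in A$.
\item It is a classical direction if $[\al_{u_i\ot v}(y),1\ot b\ot1]$ is negligible for all
$v\in I$, $b\in B(H_v)$ and $y\in A$.
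\end{itemize}
\end{definition}

\begin{remark}\label{dir}\rm
Suppose that $\ga$ is infinite and $\al$ is asymptotically abelian. Then any sequence $(s_i)$ of
distinct elements of $I$ is an abelian direction, because the components of $s_i\ot v$ leave
every finite set (result \ref{facts}.4).
\end{remark}

\section{The action at infinity}

A classical direction is one along which each irreducible block of $\ga$ acts on the translated
observables as if it were a single point. We show that locality forces this behaviour.

\begin{proposition}\label{step1}
Let $\al$ be faithful. Assume that $A$ is simple in the norm case, and that $N$ is a factor in
the state case. Then every abelian direction is a classical direction.
\end{proposition}
\begin{demo}
Let $(u_i)$ be an abelian direction. Fix $v\in I$ and $y\in A$, and put
$Y_i=\al_{u_i\ot v}(y)$. We let $B(H_v)$ and $A$ act on the second and third tensor factor, and
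omit the units from the notation.

By lemma \ref{negl}, the elements $b\in B(H_v)$ for which $[Y_i,b]$ is negligible form a
subalgebra. Take $x\in A$ and write
$$\al_v(x)=\sum_{k=1}^n b_k\ot x_k$$
with $x_1,\dots,x_n$ linearly independent. By remark \ref{faith}, it is enough to prove that the
bounded nets $Z_{i,k}=[Y_i,b_k]$ are negligible.

\medskip

The net $(Y_i)$ nearly commutes with two different copies of $A$. By assumption, $[Y_i,a]$ is
negligible for every $a\in A$. Moreover
$$[Y_i,1\ot\al_v(x)]=(\io\ot\al_v)\bigl([\al_{u_i}(y),1\ot x]\bigr)$$
is negligible, by the assumption for the trivial representation and lemma \ref{negl}.3. Now
\begin{equation}\label{leib}
[Y_i,1\ot\al_v(x)]=\sum_k Z_{i,k}\,x_k+\sum_k b_k\,[Y_i,x_k],
\end{equation}
so $\sum_kZ_{i,k}\,x_k$ is negligible.

Put $M=A$ in the norm case and $M=N$ in the state case, and define
$$L=\Bigl\{(z_1,\dots,z_n)\in M^n \ \Big|\ \sum_kZ_{i,k}\,z_k\text{ is negligible}\Bigr\}.$$
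We have just seen that $(x_1,\dots,x_n)\in L$. By lemma \ref{negl}.2, $L$ is a right $M$-module.
For $a\in A$, the net $[Z_{i,k},a]=[[Y_i,a],b_k]$ is negligible. So the equality
$$\sum_kZ_{i,k}\,az_k=a\sum_kZ_{i,k}\,z_k+\sum_k[Z_{i,k},a]\,z_k$$
shows that $L$ is a left $A$-module. We claim that $L=M^n$.
\begin{itemize}
\item Norm case. A simple unital \cst-algebra is a simple bimodule over itself, and its bimodule
endomorphisms are the scalars. Thus $A^n$ is a semisimple bimodule. A proper sub-bimodule is
therefore annihilated by a non-zero map $(z_k)\mapsto\sum c_kz_k$ with $c_k\in\C$. The linear
independence of the $x_k$ excludes this for $L$.
\item State case. Let $C$ be a bound for the norms of the $Z_{i,k}$. Then
$$(\psi_{u_i\ot v}\ot\om_\eta)\Bigl(\Bigl|\sum_kZ_{i,k}z_k\Bigr|^2\Bigr)^{1/2}
\le C\sum_k\|z_k\eta\|$$
for all $i$. So $L$ is strongly closed, hence weakly closed, and it is an $N$-bimodule. The
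matrices whose columns lie in $L$ form a weakly closed right ideal of $M_n(N)$. Therefore
$L=pN^n$ for a projection $p\in M_n(N)$. Because $L$ is a left $N$-module, $p$ commutes with the
diagonal copy of $N$. As $N$ is a factor, $p$ is a scalar matrix. It fixes the column $(x_k)$,
so $p=1$ by linear independence.
\end{itemize}
In particular $L$ contains the standard basis of $M^n$. This says that every $Z_{i,k}$ is
negligible.
\end{demo}

\section{Rigidity and the main theorems}

Proposition \ref{step1} concerns observables at infinity, whereas faithfulness concerns fixed
observables. To bring the two together, we translate back by the conjugate representation. The
result is the following property, which for a group says that some net of group elements tends to
infinity while acting more and more trivially.

\begin{definition}\label{rigid}
We call $\al$ rigid if there are a net of representations $(z_i)$ and unit vectors
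$\zeta_i\in H_{z_i}$ such that
\begin{enumerate}
\item For every $y\in A$, the net $\al_{z_i}(y)(\zeta_i\ot1)-\zeta_i\ot y$ tends to $0$. In the
norm case this is meant in norm. In the state case it is meant in norm after application to any
vector of $K$.
\item For every $s\in I$, the $s$-isotypical component of $\zeta_i$ tends to $0$ in norm.
\end{enumerate}
\end{definition}

The next proposition uses neither simplicity nor factoriality.

\begin{proposition}\label{step2}
Suppose that $\ga$ is not a group, that $\al$ is faithful and that there is a classical
direction. Then $\al$ is rigid.
\end{proposition}
\begin{demo}
Let $(u_i)$ be a classical direction, and take $v$ and $b$ from lemma \ref{orth}. Put
$$w_i=u_i\ot v,\qquad T_i=1\ot b\in B(H_{w_i}),\qquad z_i=w_i\ot\bar w_i,\qquad
\zeta_i=(T_i\ot1)\,t_{w_i}.$$
By result \ref{facts}.2 and lemma \ref{orth}, $\zeta_i$ is a unit vector which is orthogonal to
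the invariant vectors of $z_i$.

\medskip

Fix $y\in A$. The net $C_i=[\al_{w_i}(y),T_i\ot1]$ is negligible. We apply $\al_{\bar w_i}$ to
its last leg and use (\ref{inv}) for the invariant vector $t_{w_i}$. This gives
\begin{equation}\label{back}
(\io\ot\al_{\bar w_i})(C_i)\,(t_{w_i}\ot1)=\al_{z_i}(y)(\zeta_i\ot1)-\zeta_i\ot y .
\end{equation}
In the norm case, the left hand side has norm at most $\|C_i\|$, and the first condition of
definition \ref{rigid} follows.

In the state case, we apply (\ref{back}) to $\Omega$. The invariance of $\vfi$ and result
\ref{facts}.2 give
$$\|\al_{z_i}(y)(\zeta_i\ot\Omega)-\zeta_i\ot y\Omega\|^2=(\psi_{w_i}\ot\vfi)(C_i^*C_i)\to0 .$$
This holds for every $y\in A$. For $x,y\in A$ we get
\begin{align*}
\|\al_{z_i}(y)(\zeta_i\ot x\Omega)-\zeta_i\ot yx\Omega\|
&\le\|y\|\,\|\zeta_i\ot x\Omega-\al_{z_i}(x)(\zeta_i\ot\Omega)\|\\
&\quad+\|\al_{z_i}(yx)(\zeta_i\ot\Omega)-\zeta_i\ot yx\Omega\|\ \to\ 0 .
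\end{align*}
Since $A\Omega$ is dense in $K$, the first condition holds in this case too.

\medskip

For the second condition, look at the elements $a\in\ell^\infty(\ga)$ for which
$\|a_{z_i}\zeta_i-\vep(a)\zeta_i\|\to0$. They form a subalgebra. Applying $\io\ot\om$ to the
first condition shows that it contains the coefficient determined by $y$ and $\om$. Here $\om$
is arbitrary in the norm case, and $\om=\om_{\eta,\eta'}$ in the state case.

Let $s\in I$ be non-trivial, and let $P_i$ be the projection onto the $s$-isotypical subspace of
$H_{z_i}$. By remark \ref{faith}, our subalgebra contains an element $a$ with $a_s=1$ and
$\vep(a)=0$. Then $P_i\zeta_i=P_ia_{z_i}\zeta_i\to0$. The trivial component of $\zeta_i$ is zero
by construction.
\end{demo}

\begin{lemma}\label{notrigid}
Suppose that $\al$ is rigid.
\begin{enumerate}
\item If $\al$ is asymptotically abelian, then $A$ is commutative.
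\item If we are in the state case and $\al$ is mixing, then $A=\C$.
\end{enumerate}
\end{lemma}
\begin{demo}
Take $z_i$ and $\zeta_i$ as in definition \ref{rigid}. Suppose that $a\in\ell^\infty(\ga)$
satisfies $\|a_s\|\to0$. Split $\zeta_i$ into the sum of its components over a large finite
subset of $I$ and the rest. The second condition then gives $\|a_{z_i}\zeta_i\|\to0$. The same
splitting applies to a family in $\prod_sB(H_s)\ot A$ whose norms tend to $0$.
\begin{enumerate}
\item Let $x,y\in A$. By the preceding observation,
$[\al_{z_i}(y),1\ot x](\zeta_i\ot1)$ tends to $0$ in the sense of definition \ref{rigid}. By the
first condition, its difference with $\zeta_i\ot[y,x]$ also tends to $0$. So $[y,x]=0$.
\item Let $y\in A$. The numbers
$\langle\al_{z_i}(y)(\zeta_i\ot\Omega),\zeta_i\ot y\Omega\rangle$ converge to $\vfi(y^*y)$ by the
first condition, and to $|\vfi(y)|^2$ by mixing. So $y\Omega\in\C\Omega$. Hence $K$ is
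one-dimensional and $A=\C$.
\end{enumerate}
\end{demo}

\begin{theorem}\label{main}
The following conditions on an infinite discrete quantum group $\ga$ are equivalent.
\begin{enumerate}
\item $\ga$ is a group.
\item $\ga$ has a faithful action on a simple unital \cst-algebra which is asymptotically abelian
in the sense of the norm case.
\item $\ga$ has a faithful action, with an invariant factor state whose GNS-representation is
faithful, which is asymptotically abelian in the sense of the state case.
\end{enumerate}
\end{theorem}
\begin{demo}
If $\ga$ is a group, the shift on $\bigotimes_\ga M_2(\C)$ with its trace satisfies 2 and 3.

Assume 2 or 3, and suppose that $\ga$ is not a group. There is an abelian direction by remark
\ref{dir}, and it is classical by proposition \ref{step1}. So $\al$ is rigid by proposition
\ref{step2}, and $A$ is commutative by lemma \ref{notrigid}. Simplicity or factoriality now gives
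$A=\C$. But then all coefficients are scalars, which contradicts faithfulness.
\end{demo}

For a mixing action we can say more. The commutators do not merely fail to converge to $0$: they
are large within bounded distance of every point of $I$.

\begin{theorem}\label{synd}
Suppose that $\ga$ is not a group. In the state case, let $\al$ be faithful and mixing, and let
$N$ be a factor. Then there are $c>0$, a finite set $F\subseteq I$ and finitely many
$x_j,y_j\in A$, $\eta_j\in K$ such that the function
$$D(u)=\sum_j(\psi_u\ot\om_{\eta_j})\bigl(|[\al_u(y_j),1\ot x_j]|^2\bigr)$$
satisfies $\sum_{v\in F}D(s\ot v)\ge c$ for every $s\in I$.
\end{theorem}
\begin{demo}
Suppose not. For each choice of $c$, $F$ and a finite set of triples $(x_j,y_j,\eta_j)$, pick an
$s\in I$ for which the inequality fails. We order the choices by letting $c$ decrease and the
finite sets increase. The resulting net satisfies the condition for an abelian direction for all
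irreducible $v$, and hence for all $v$ by taking direct sums.

Propositions \ref{step1} and \ref{step2} show that $\al$ is rigid. So $A=\C$ by lemma
\ref{notrigid}, which contradicts faithfulness.
\end{demo}

In particular, such an action is not even asymptotically abelian on average along a random walk.
Probability measures on $I$ are convolved by the rule
$$\delta_s*\delta_v=\sum_{r\in I}\dim\Mor(r,s\ot v)\,\frac{d_r}{d_sd_v}\ \delta_r .$$

\begin{corollary}
In the situation of theorem \ref{synd}, let $\mu$ be a probability measure on $I$ such that every
element of $I$ lies in the support of some power $\mu^{*k}$, $k\ge1$. Then
$$\liminf_{m\to\infty}\ \frac1m\sum_{n=1}^m\ \sum_{s\in I}\mu^{*n}(s)\,D(s)>0 .$$
\end{corollary}
\begin{demo}
The function $D$ is bounded, and $D(s\ot v)=\sum_r(\delta_s*\delta_v)(r)\,D(r)$. Put
$D_n=\sum_s\mu^{*n}(s)D(s)$. For $v\in F$ choose $k_v$ with $p_v=\mu^{*k_v}(v)>0$. Then
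$$c\le\sum_{v\in F}\sum_{s\in I}\mu^{*n}(s)\,D(s\ot v)\le\sum_{v\in F}p_v^{-1}D_{n+k_v}$$
for every $n$. Averaging over $n$ gives the result.
\end{demo}

\section{Bernoulli shifts}

A Bernoulli shift need not live on a factor, because its base may be commutative. In that case
independence can take over the role of factoriality.

\begin{notation}
Let $B$ be a unital $^*$-subalgebra of $A$. For $F\subseteq I$, we write $B_F$ for the unital
$^*$-algebra generated by the matrix entries of the elements $\al_s(x)$ with $s\in F$ and
$x\in B$. For a representation $v$, we write $Fv$ for the set of irreducible components of the
representations $s\ot v$ with $s\in F$.
\end{notation}

For a group, $B_F$ is generated by the translates of $B$ over $F$. In general, the equality
$\al_{s\ot v}=(\io\ot\al_v)\al_s$ gives
\begin{equation}\label{prop}
\al_v(B_F)\subseteq B(H_v)\ot B_{Fv}.
\end{equation}

\begin{definition}
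Let $\vfi$ be a faithful invariant state on $A$. We call $\al$ finitely dependent if there is a
unital $^*$-subalgebra $B$ of $A$ such that
\begin{enumerate}
\item The union of the algebras $B_F$, with $F$ finite, is dense in $A$.
\item For each finite $F\subseteq I$ there is a finite $F'\subseteq I$ such that $xy=yx$ and
$\vfi(xy)=\vfi(x)\vfi(y)$ for all $x\in B_F$ and $y\in B_{I\setminus F'}$.
\end{enumerate}
\end{definition}

A Bernoulli shift with commuting independent coordinates is the case $F'=F$.

\begin{theorem}\label{bern}
An infinite discrete quantum group has a faithful finitely dependent action if and only if it is
a group.
\end{theorem}
\begin{demo}
For a group we take the usual Bernoulli shift. Conversely, let $\al$ be faithful and finitely
dependent. We work in the state case. By (\ref{prop}) and result \ref{facts}.4, the expression in
the definition of mixing vanishes for all but finitely many $s$ whenever $x,y\in B_F$ with $F$
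finite. By density, $\al$ is mixing.

\medskip

We show that any sequence of distinct elements of $I$ is a classical direction. Fix $v\in I$, a
finite set $F\subseteq I$ and $x,y\in B_F$. Since $\vfi$ is faithful, we can write
$$\al_v(x)=\sum_kb_k\ot x_k\qquad\text{with}\quad x_k\in B_{Fv},\quad
\vfi(x_k^*x_l)=\delta_{kl}.$$
Let $F'$ be the finite set associated with $F\cup Fv$. For all but finitely many $s\in I$, both
$Fs$ and $F(s\ot v)$ are disjoint from $F'$. Take such an $s$, and put $Y=\al_{s\ot v}(y)$ and
$Z_k=[Y,1\ot b_k\ot1]$.

By (\ref{prop}), $\al_s(y)$ commutes with $1\ot x$, so $Y$ commutes with $1\ot\al_v(x)$. Also $Y$
commutes with every $1\ot1\ot x_k$. Equation (\ref{leib}) gives
$\sum_kZ_k(1\ot1\ot x_k)=0$. The entries of the $Z_k$ lie in $B_{I\setminus F'}$, so
$$0=(\io\ot\io\ot\vfi)\Bigl(\Bigl|\sum_kZ_k(1\ot1\ot x_k)\Bigr|^2\Bigr)
=\sum_k(\io\ot\io\ot\vfi)(Z_k^*Z_k).$$
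Hence every $Z_k$ is zero.

By remark \ref{faith}, the elements $b_k$ obtained from all $F$ and $x$ generate $B(H_v)$. Using
density in $y$, we find that $\|\,[\al_{s\ot v}(y),1\ot b\ot1]\,\|\to0$ as $s\to\infty$, for all
$b\in B(H_v)$ and $y\in A$. This proves the claim.

\medskip

If $\ga$ were not a group, $\al$ would be rigid by proposition \ref{step2}. Lemma \ref{notrigid}
would then give $A=\C$, which contradicts faithfulness.
\end{demo}

\section{Some examples}

In this section, $\ga_0$ is the finite quantum group whose function algebra is the group algebra
$C^*(S_3)$. It is not a group. Conjugation by its regular representation gives a faithful trace
preserving action on $M_6(\C)$. This action is trivially asymptotically abelian, so theorem
\ref{main} does need $\ga$ to be infinite.

\begin{remark}\rm
Simplicity and factoriality cannot be omitted. Choose subgroups $\Z_2$ and $\Z_3$ of $S_3$. The
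comultiplication defines a trace preserving action of $\ga_0$ on
$C^*(\Z_2)\oplus C^*(\Z_3)\cong\C^5$. It is faithful because the two subgroups generate $S_3$.
Combining it with the shift, we get a faithful asymptotically abelian action of
$\ga_0\times\Z$ on $\C^5\ot\bigotimes_\Z M_2(\C)$.
\end{remark}

\begin{remark}\rm
Mixing cannot be omitted from theorem \ref{synd}. The wreath product
$(\bigoplus_\Z\ga_0)\rtimes\Z$ acts faithfully on $\bigotimes_\Z M_6(\C)$ and preserves the
trace. Here each copy of $\ga_0$ acts on its own tensor factor and $\Z$ acts by the shift. The
positive powers of the shift form an abelian direction. As proposition \ref{step2} predicts, the
action is rigid, since distant copies of $\ga_0$ fix any given local observable.
\end{remark}

\begin{remark}\label{lc}\rm
Discreteness cannot be omitted either. The previous action extends to the locally compact quantum
group $(\prod_\Z\ga_0)\rtimes\Z$. There the copies of $\ga_0$ lie in a compact subgroup, so the
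extended action is asymptotically abelian.

In this example the quantum part is a compact gauge symmetry and the translations are classical.
It is natural to ask whether this is the general situation. Does a locally compact quantum group
with a faithful asymptotically abelian action on a simple unital \cst-algebra always have a
compact normal quantum subgroup with a classical quotient? We do not know. The proof of
proposition \ref{step2} uses the invariant vectors $t_u$, and these are not available outside the
discrete case.
\end{remark}

\end{document}
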